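\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathbf e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fc}{\mathfrak c}
\newcommand{\alc}{\mathcal A}
\newcommand{\poly}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

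\title{The quantum Horn inequalities by a second variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ressayre and, independently, Belkale and Kumar described the triples of
conjugacy classes of a compact, simply connected, simple Lie group whose
product contains the identity. Their inequalities are indexed by the
Gromov--Witten invariants that equal one and satisfy a graded dimension
condition. We give a short direct proof of this theorem. At a general
boundary point, a second derivative gives the graded condition, and the
maximum principle shows that the invariant equals one. No theory of
stability is used. The Teleman--Woodward theorem and the convexity of the
set of triples come out as consequences.
\end{abstract}

\noindent{\bf Warning.}
Theorem~\ref{th:main} below is the main result of \cite{Re} (Theorem~3
there); only its proof is claimed as new. The irredundancy of the
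inequalities is a further theorem of \cite{BK}, which is not treated here.

\section{Introduction}

\subsection{The multiplicative Horn problem}

Horn's problem asks for the possible spectra of a sum of two Hermitian
matrices with known spectra. In its multiplicative form, sums of adjoint
orbits are replaced by products of conjugacy classes.

Throughout, $K$ is a compact, connected, simply connected, simple Lie group
with complexification $G$. Choose a maximal torus and a Borel subgroup
$T\subset B$ of $G$, with $T_K=T\cap K$ a maximal torus of $K$. We write
$\Phi^+$, $\Delta$, $\theta$ and $W$ for the positive roots, the simple
roots, the highest root and the Weyl group.

\medskip\noindent{\bf The alcove.}
Set $\ft=X_*(T)\otimes\RR\subset\Lie(T)$ and $\ee(\tau)=\exp(2\pi\ii\tau)$
for $\tau\in\ft$. The alcove
\[
\alc=\{\tau\in\ft:\ \langle\alpha,\tau\rangle\geq0\text{ for all }
\alpha\in\Delta,\ \ \langle\theta,\tau\rangle\leq1\}
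\]
parametrizes the conjugacy classes: each $k\in K$ is conjugate to
$\ee(\tau)$ for a unique $\tau=\cl(k)\in\alc$.

\medskip\noindent{\bf The Horn set.}
The object to be described is the compact set
\[
\poly_K=\{(\cl(k_1),\cl(k_2),\cl(k_3)):\ k_j\in K,\ k_1k_2k_3=1\}
\subset\alc^3 .
\]

\subsection{Gromov--Witten invariants of $G/P$}

A simple root $\beta$ determines a fundamental weight $\varpi=\varpi_\beta$
and a maximal parabolic subgroup $P=P_\beta\supset B$. Let
$L=L_\beta\supset T$ be the Levi subgroup of $P$, let $Z$ be the connected
center of $L$, and let $\Phi(G/P)$ be the set of positive roots that are not
roots of $L$. Let $W^P$ be the set of shortest representatives of $W/W_P$.
For $w\in W^P$, the Schubert cell $C_w=BwP/P$ has dimension
$l(w)=\sharp\Phi(w)$, where
\[
\Phi(w)=\{\alpha\in\Phi^+:\ w\alpha<0\}\subset\Phi(G/P).
\]

For $w_1,w_2,w_3\in W^P$ and $d\in\ZZ$, let $GW(w_1,w_2,w_3;d)$ be the
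genus zero, degree $d$ Gromov--Witten invariant of the three Schubert
varieties $\overline{C_{w_j}}$. It is zero if $d<0$. It is also zero unless
\begin{equation}\label{eq:dim}
l(w_1)+l(w_2)+l(w_3)+d\,n_\beta=2\dim(G/P),\qquad
n_\beta=\sum_{\alpha\in\Phi(G/P)}\langle\alpha,\beta^\vee\rangle .
\end{equation}
The same data define an inequality on $(\tau_1,\tau_2,\tau_3)\in\ft^3$:
\[
\cI_\beta(w_1,w_2,w_3;d):\qquad
\langle w_1\varpi,\tau_1\rangle+\langle w_2\varpi,\tau_2\rangle+
\langle w_3\varpi,\tau_3\rangle\leq d .
\]

\subsection{The main theorem}

Meinrenken and Woodward \cite{MW} showed that $\poly_K$ is a convex
polytope. Teleman and Woodward \cite{TW} showed that it is cut out of
$\alc^3$ by the inequalities with $GW=1$, extending the work of
Agnihotri--Woodward \cite{AW} and Belkale \cite{Be} on $SU(n)$. To shorten
this list, one splits \eqref{eq:dim} according to the characters
$\chi\in X^*(Z)$. Put
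\[
\Phi(G/P,\chi)=\{\alpha\in\Phi(G/P):\alpha_{|Z}=\chi\},\qquad
\Phi(w,\chi)=\Phi(w)\cap\Phi(G/P,\chi).
\]

\begin{theo}[Ressayre \cite{Re}, Belkale--Kumar \cite{BK}]\label{th:main}
A point of $\alc^3$ lies in $\poly_K$ if and only if it satisfies
$\cI_\beta(w_1,w_2,w_3;d)$ for all $\beta\in\Delta$, all integers $d\geq0$
and all $w_1,w_2,w_3\in W^{P_\beta}$ such that $GW(w_1,w_2,w_3;d)=1$ and
\begin{equation}\label{eq:graded}
\sum_{j=1}^3\sharp\Phi(w_j,\chi)
+d\sum_{\alpha\in\Phi(G/P,\chi)}\langle\alpha,\beta^\vee\rangle
=2\,\sharp\Phi(G/P,\chi)\qquad\text{for all }\chi\in X^*(Z).
\end{equation}
\end{theo}

We shall see that $\poly_K$ satisfies every inequality with $GW\neq0$. So
the argument also proves the theorems of \cite{MW} and \cite{TW} just
recalled, for three classes. Neither of them is assumed.

\subsection{Comparison with earlier proofs}

The proofs in \cite{Re} and \cite{BK} begin at a point outside $\poly_K$. A
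theorem of Mehta--Seshadri type \cite{MS,TW} converts this into the
instability of a general parabolic $G$-bundle. The inequality is then
extracted from the canonical destabilizing reduction and its degeneration to
a Levi subgroup. This is carried out on the affine Grassmannian in \cite{Re}
and on moduli stacks in \cite{BK}.

We begin instead at a general point of the boundary of $\poly_K$, where a
solution of $k_1k_2k_3=1$ is already available. It lies in a Levi subgroup,
and three short arguments apply to it.
\begin{enumerate}
\item The solution maximizes locally the left side of an inequality $\cI$.
The sign of the second derivative gives \eqref{eq:graded}
(Proposition~\ref{prop:graded}).
\item Liouville's theorem gives $GW\leq1$ (Proposition~\ref{prop:upper}).
\item The Levi subgroup provides one curve, and the maximum principle shows
that it survives deformation. This gives $GW\geq1$
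(Proposition~\ref{prop:lower}).
\end{enumerate}
We never have to produce a unitary representation from a holomorphic bundle,
and no canonical reduction or moduli space of bundles appears. Apart from
textbook material, the inputs are the three classical facts stated in
Section~\ref{sec:facts}.

\medskip
Several ideas are borrowed. The closest model is the paper of Vergne and
Walter \cite{VW} on moment cones of finite-dimensional representations. There
the Hessian at a facet yields a dimension identity, which turns an injective
tangent map into an isomorphism; see also Brion \cite{Br} and Paradan
\cite{Pa}. Walls of reducible representations are a standard tool, used for
instance in \cite{FW}. Lemma~\ref{lem:cayley} is the definite case of the
signature formula for unitary local systems, which goes back to Meyer and
Atiyah (see \cite{KPW}); a matrix version, also proved by deformation, is in
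\cite[\S3]{Ne}. Our use of Liouville's theorem is a form of the easy
direction of \cite{MS}, and Lemma~\ref{lem:local} is close to a local
computation in \cite[\S2.2]{TW}. The passage to a trivial bundle with general
flags is as in \cite{AW,Be,TW}, and the transversality criterion is that of
\cite[\S3]{BK}. Finally, Entov \cite{En} gave a symplectic proof of the
necessity of the inequalities for $SU(n)$. The contribution of this note is
to obtain both \eqref{eq:graded} and $GW=1$ directly from one triple in $K$.

\section{Notation}

\subsection{The group}

Let $\fg$ and $\fk$ be the Lie algebras of $G$ and $K$, and let $(\ ,\ )$ be
the Killing form. Let $x\mapsto x^*$ be the antilinear involution of $\fg$
equal to $-1$ on $\fk$. Then $\langle x|y\rangle=(x,y^*)$ is a $K$-invariant
Hermitian product. Every representation of $G$ is given a $K$-invariant
Hermitian norm. Elements of $W$ are represented in $K$.

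An element $k\in K$ is {\it regular} if $\tau=\cl(k)$ is interior to $\alc$,
that is, if
\begin{equation}\label{eq:regular}
0<\langle\alpha,\tau\rangle<1\qquad\text{for all }\alpha\in\Phi^+ .
\end{equation}
The map $\cl$ is continuous, and it is smooth on the dense open set of
regular elements. If $k=c\,\ee(\tau)c^{-1}$ is regular, with $c\in K$ and
$\tau=\cl(k)$, then
\begin{equation}\label{eq:first}
\frac{d}{dt}\Big|_{t=0}\bigl(\eta,\cl(e^{ty}k)\bigr)
=\frac1{2\pi\ii}\bigl(\Ad(c)\eta,y\bigr)\qquad(\eta\in\ft,\ y\in\fk).
\end{equation}
Indeed, this is clear for $y\in\Ad(c)\Lie(T_K)$. Both sides vanish on the
orthogonal complement $(1-\Ad k)\fk$, whose elements are tangent to the
conjugacy class.

We call $\tau\in\ft$ {\it generic} if $\langle\mu,\tau\rangle\notin\ZZ$ for
every nonzero $\mu\in X^*(T)$. Generic points are dense in $\ft$.

\subsection{The variety $G/P$}

Let $V$ be the irreducible representation of highest weight $\varpi$ and
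$v_\varpi$ a highest weight vector, so that
$G/P=G[v_\varpi]\subset\PP(V)$. Degrees of curves are taken in this
embedding. For $w\in W^P$, put
\[
\fu=\bigoplus_{\alpha\in\Phi(G/P)}\fg_{-\alpha},\qquad
\fc_w=\bigoplus_{\alpha\in\Phi(w)}\fg_{-w\alpha}\subset w\fu .
\]
The map $x\mapsto\exp(x)wP/P$ is a chart from $w\fu$ onto an open subset of
$G/P$, and it sends $\fc_w$ onto $C_w$.

Write $z^\tau=\exp(\tau\log z)$. A change of $\log z$ multiplies $z^\tau$ by
an element of $T_K$, so it does not affect the norms below.

\begin{lemma}\label{lem:local}
Let $\tau$ be interior to $\alc$ and let $w\in W^P$.
\begin{enumerate}
\item[(i)] If $x(z)\in w\fu$ is holomorphic near $0$ and $x(0)\in\fc_w$,
then $\|\Ad(z^\tau)x(z)\|\to0$ as $z\to0$.
\item[(ii)] If $s(z)\in V-\{0\}$ is holomorphic near $0$, with
$[s(z)]\in G/P$ and $[s(0)]\in C_w$, then
$\|z^\tau s(z)\|=O(|z|^{\langle w\varpi,\tau\rangle})$.
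\end{enumerate}
\end{lemma}

\begin{proof}
The component of $x(z)$ in $\fg_{-w\alpha}$ gets multiplied by
$z^{-\langle w\alpha,\tau\rangle}$. By \eqref{eq:regular}, the exponent is
positive if $\alpha\in\Phi(w)$. Otherwise it exceeds $-1$, and the component
vanishes at $0$. This proves (i).

For (ii), the chart gives $s(z)=f(z)\exp(x(z))\,wv_\varpi$, with $f$ a
holomorphic function and $x$ as in (i). Hence
\[
z^\tau s(z)=f(z)\,z^{\langle w\varpi,\tau\rangle}
\exp\bigl(\Ad(z^\tau)x(z)\bigr)\,wv_\varpi ,
\]
and (i) applies.
\end{proof}

\subsection{Three classical facts}\label{sec:facts}

Fix distinct points $p_1,p_2,p_3\in\CC\subset\PP^1$.

\medskip\noindent{\bf (A) Enumerative meaning of $GW$}
(\cite[Lemma~14]{FP}; Kleiman's transversality theorem allows one to use
open cells). Assume \eqref{eq:dim}. For $(g_1,g_2,g_3)$ in a dense Zariski
open subset of $G^3$, the number of maps $f:\PP^1\to G/P$ of degree $d$ with
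$f(p_j)\in g_jC_{w_j}$ for all $j$ is $GW(w_1,w_2,w_3;d)$.

\medskip\noindent{\bf (B) Grothendieck's theorem} \cite{Gr}. A holomorphic
principal $G$-bundle on $\PP^1$ is obtained by gluing the trivial bundles on
$\CC$ and $\PP^1-\{0\}$ along $z^h$, for some $h\in X_*(T)$.

\medskip\noindent{\bf (C) Kodaira's theorem} \cite{Ko}. Let $X$ be a compact
complex submanifold of a complex manifold, with normal bundle $\nu$. If
$H^1(X,\nu)=0$, then $X$ belongs to an analytic family of compact
submanifolds, parametrized by a manifold $M$, such that infinitesimal
displacement gives an isomorphism $T_XM\to H^0(X,\nu)$.

\section{Triples in a Levi subgroup}

Consider the manifold $\cR=\{k\in K^3:k_1k_2k_3=1\}\simeq K^2$ and the map
\[
\Pi:\cR\longrightarrow\alc^3,\qquad
k\longmapsto(\cl(k_1),\cl(k_2),\cl(k_3)),
\]
whose image is $\poly_K$. The triples of regular elements form a dense open
subset $\cR^\circ$ of $\cR$, on which $\Pi$ is smooth.

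\subsection{Walls}

Given $\beta\in\Delta$ and $w_1,w_2,w_3\in W^{P_\beta}$, we write $F$ for the
linear form
\[
F(\tau)=\langle w_1\varpi,\tau_1\rangle+\langle w_2\varpi,\tau_2\rangle
+\langle w_3\varpi,\tau_3\rangle
\]
on $\ft^3$. A {\it wall} is a hyperplane $\{F=d\}$ with $F$ of this form and
$d\in\ZZ$. Only finitely many walls meet $\alc^3$.

Let $k\in\cR^\circ\cap L_\beta^3$ and $\tau=\Pi(k)$. The group $L\cap K$ is
connected, with maximal torus $T_K$ and Weyl group $W_P$. Therefore
\begin{equation}\label{eq:type}
k_j=c_j\,\ee(\tau_j)\,c_j^{-1},\qquad c_j=l_jw_j^{-1},
\end{equation}
for some $l_j\in L\cap K$ and $w_j\in W^P$. The character $\varpi$ of $L$
takes the value $e^{2\pi\ii\langle w_j\varpi,\tau_j\rangle}$ at $k_j$. Since
$k_1k_2k_3=1$, the number $d=F(\tau)$ is an integer, and $\tau$ lies on a
wall. We say that $k$ is a {\it Levi triple of type}
$(\beta;w_1,w_2,w_3;d)$.

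\begin{lemma}\label{lem:critical}
Every critical point of $\Pi$ in $\cR^\circ$ is conjugate under $K$ to a Levi
triple. The set $\poly_K$ has nonempty interior.
\end{lemma}

\begin{proof}
Let $k$ be critical, and write $k_j=c_j\ee(\tau_j)c_j^{-1}$ with
$\tau_j=\cl(k_j)$. Choose a nonzero $(\eta_1,\eta_2,\eta_3)\in\ft^3$
orthogonal to the image of $d\Pi$ at $k$. The element
$\zeta_j=\Ad(c_j)\eta_j\in\ii\fk$ is fixed by $k_j$. Apply \eqref{eq:first}
to the path $(k_1e^{-ty},e^{ty}k_2,k_3)$ in $\cR$, noting that $k_1e^{-ty}$
is conjugate to $e^{-ty}k_1$. We get $(\zeta_2-\zeta_1,y)=0$ for all
$y\in\fk$, so $\zeta_1=\zeta_2$. In the same way $\zeta_2=\zeta_3$.

Thus the $k_j$ fix a common nonzero element of $\ii\fk$. After conjugation,
it is a dominant element of $\ft$, and its centralizer lies in some
$L_\beta$.

For each $\beta$, the conjugates of the triples in $\cR\cap L^3$ form the
image of the manifold $K\times_{L\cap K}(L\cap K)^2$. Its dimension is less
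than $2\dim K=\dim\cR$. Hence $\Pi$ is a submersion at some point of
$\cR^\circ$.
\end{proof}

\subsection{A lemma on unitary matrices}

A unitary operator $A$ without eigenvalue $1$ can be written uniquely as
$e^{2\pi\ii a}$, with $a$ Hermitian and $0<a<1$. We write $a=\Arg A$; it
depends continuously on $A$. One has
\[
(1-A^{\pm1})^{-1}=\tfrac12\pm\tfrac\ii2\cot\pi a .
\]
For two such operators $A_1,A_2$, with arguments $a_1,a_2$, it follows that
\begin{equation}\label{eq:cayley}
\begin{split}
\tfrac\ii2(\cot\pi a_1+\cot\pi a_2)&=(1-A_2)^{-1}-(1-A_1^{-1})^{-1}\\
&=(1-A_2)^{-1}(A_2-A_1^{-1})(1-A_1^{-1})^{-1}.
\end{split}
\end{equation}
So $\cot\pi a_1+\cot\pi a_2$ is invertible exactly when $1$ is not an
eigenvalue of $A_1A_2$.

\begin{lemma}\label{lem:cayley}
Let $A_1,A_2,A_3\in U(N)$ satisfy $A_1A_2A_3=1$, none of them having
eigenvalue $1$, and let $a_j=\Arg A_j$. If $\cot\pi a_1+\cot\pi a_2\geq0$,
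then $\tr(a_1+a_2+a_3)=N$.
\end{lemma}

\begin{proof}
For $0<s\leq1$, set $U_s=e^{2\pi\ii sa_1}e^{2\pi\ii sa_2}$. The cotangent
decreases strictly on $(0,\pi)$, so $\cot\pi sa_1+\cot\pi sa_2>0$ when $s<1$.
Hence $U_s$ has no eigenvalue $1$ for $s<1$, and neither has $U_1=A_3^{-1}$.

The function $\tr\Arg U_s-s\tr(a_1+a_2)$ is therefore continuous on $(0,1]$.
Taking determinants shows that its values are integers, so it is constant.
Because $a_1+a_2>0$, we have $\Arg U_s=s(a_1+a_2)+O(s^2)$ as $s\to0$, and the
constant is zero. Take $s=1$ and use $\Arg U_1=1-a_3$.
\end{proof}

\subsection{The second variation}

\begin{prop}\label{prop:graded}
Let $k$ be a Levi triple of type $(\beta;w_1,w_2,w_3;d)$. If $F\circ\Pi$ has
a local maximum at $k$, then \eqref{eq:graded} holds.
\end{prop}

\begin{proof}
Let $\tau=\Pi(k)$. Fix $\chi$ with $N=\sharp\Phi(G/P,\chi)>0$; for the other
characters there is nothing to prove. Consider the $L$-module
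$\fu_\chi=\bigoplus_{\alpha\in\Phi(G/P,\chi)}\fg_{-\alpha}$. Its determinant
is a character of $L$, so
\[
\sum_{\alpha\in\Phi(G/P,\chi)}\alpha=n_\chi\varpi,\qquad\text{where}\quad
n_\chi=\sum_{\alpha\in\Phi(G/P,\chi)}\langle\alpha,\beta^\vee\rangle .
\]
Put $A_j=\Ad(k_j)$. By \eqref{eq:type}, its eigenvalues on $\fu_\chi$ are the
numbers $e^{-2\pi\ii\langle w_j\alpha,\tau_j\rangle}$, for
$\alpha\in\Phi(G/P,\chi)$. By \eqref{eq:regular}, none is $1$, and
$a_j=\Arg(A_j|_{\fu_\chi})$ has the eigenvalues
\[
-\langle w_j\alpha,\tau_j\rangle\quad\text{if }\alpha\in\Phi(w_j),\qquad
1-\langle w_j\alpha,\tau_j\rangle\quad\text{otherwise.}
\]
Adding them up and using $F(\tau)=d$, we find
\[
\tr(a_1+a_2+a_3)=3N-\sum_j\sharp\Phi(w_j,\chi)-d\,n_\chi .
\]
So \eqref{eq:graded} says that this trace equals $N$. By
Lemma~\ref{lem:cayley}, it is enough to show that
$\Gamma=\cot\pi a_1+\cot\pi a_2$ is nonnegative.

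Let $v\in\fu_\chi$, and define $x,y,u\in\fu_\chi$ by
\[
x=(1-A_1^{-1})^{-1}v,\qquad y=(1-A_2)^{-1}v,\qquad u=x-y .
\]
By \eqref{eq:cayley}, $u=-\frac\ii2\Gamma v$. Write $\hat v=v-v^*\in\fk$, and
likewise for $x,y,u$. Then $A_1^{-1}\hat x=\hat x-\hat v$ and
$A_2\hat y=\hat y-\hat v$. Consider the path in $\cR$ given by
\[
k_1(t)=e^{t\hat x}k_1e^{-t\hat x},\qquad
k_2(t)=e^{t\hat y}k_2e^{-t\hat y},\qquad
k_3(t)=\bigl(k_1(t)k_2(t)\bigr)^{-1}.
\]
The Campbell--Hausdorff formula gives
\[
k_1(t)k_2(t)
=k_1\,e^{t(\hat x-\hat v)}e^{-t\hat x}e^{t\hat y}e^{-t(\hat y-\hat v)}\,k_2
=k_1\exp\Bigl(\tfrac{t^2}2[\hat v,\hat u]+O(t^3)\Bigr)k_2 ,
\]
and hence
$k_3(t)=\exp\bigl(-\frac{t^2}2A_2^{-1}[\hat v,\hat u]+O(t^3)\bigr)k_3$.

Let $\xi\in\ft$ be dual to $\varpi$ under the Killing form. It is fixed by
$L$, so $A_2\xi=\xi$ and $\Ad(c_3)w_3\xi=\xi$. The classes of $k_1(t)$ and
$k_2(t)$ do not move. Thus \eqref{eq:first}, with $\eta=w_3\xi$, yields
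\[
F\bigl(\Pi(k(t))\bigr)=d-\frac{t^2}{4\pi\ii}\bigl(\xi,[\hat v,\hat u]\bigr)
+O(t^3).
\]
Since $\xi\in\Lie(Z)$, the number $m=\langle\alpha,\xi\rangle>0$ is the same
for all $\alpha\in\Phi(G/P,\chi)$, and $[\xi,\hat v]=-m(v+v^*)$. As
$(v,u)=(v^*,u^*)=0$, we obtain
\[
\bigl(\xi,[\hat v,\hat u]\bigr)=-m(v+v^*,u-u^*)
=-m\bigl(\langle u|v\rangle-\langle v|u\rangle\bigr)
=\ii m\langle\Gamma v|v\rangle .
\]
Consequently
\[
F\bigl(\Pi(k(t))\bigr)=d-\frac{m}{4\pi}\langle\Gamma v|v\rangle\,t^2+O(t^3).
\]
At a local maximum this forces $\langle\Gamma v|v\rangle\geq0$.
\end{proof}

\section{Gromov--Witten invariants and flat bundles}

In this section we fix $k\in\cR^\circ$ and $\tau=\Pi(k)$, and we write
$k_j=c_j\ee(\tau_j)c_j^{-1}$ with $c_j\in K$. We also fix $\beta\in\Delta$,
$w_1,w_2,w_3\in W^P$ and $d\in\ZZ$ satisfying \eqref{eq:dim}. We abbreviate
\[
GW=GW(w_1,w_2,w_3;d),\qquad r_j=\langle w_j\varpi,\tau_j\rangle,\qquad
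z_j=z-p_j .
\]

\subsection{The bundle of a triple and its deformation}

The fundamental group of $\Sigma=\PP^1-\{p_1,p_2,p_3\}$ is generated by three
positive loops around the punctures, with the single relation that their
product is $1$. So $k$ defines a flat $K$-bundle on $\Sigma$. Let $E$ be the
associated holomorphic principal $G$-bundle.

For a $G$-variety $Y$, a section of the associated bundle $E(Y)$ is a
multivalued holomorphic map $s:\Sigma\to Y$ with the prescribed monodromy.
The $j$th loop singles out a branch of $s$ near $p_j$, which is multiplied by
$k_j$ when $\log z_j$ increases by $2\pi\ii$. For this branch,
\[
s^{(j)}=z_j^{-\tau_j}c_j^{-1}s
\]
is single-valued. This trivializes $E$ on a punctured disc at $p_j$. We use
these trivializations to extend $E$ to $\PP^1$, so that $s$ is holomorphic at
$p_j$ exactly when $s^{(j)}$ is. If $Y$ is a representation, then $\|s\|^2$
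is a single-valued subharmonic function on $\Sigma$, and
\begin{equation}\label{eq:norm}
\|s\|=\|z_j^{\tau_j}s^{(j)}\|\qquad\text{near }p_j .
\end{equation}

By (B), $E$ is glued from trivial bundles on $\CC$ and $\PP^1-\{0\}$ along
some $z^h$. As $G$ is simply connected, $h$ is an integral combination of
coroots. Moreover, $\mathrm{diag}(z,z^{-1})$ is a product of elementary
matrices in $SL_2(\CC[z,z^{-1}])$. Hence $z^h$ is a finite product
$\prod_n\exp(f_n(z)x_n)$, with root vectors $x_n$ and Laurent polynomials
$f_n$. For $t\in\CC$, let $E_t$ be the bundle glued along
\[
\phi_t(z)=\prod_n\exp\bigl((1-t)f_n(z)x_n\bigr).
\]
Then $E_0=E$, and $E_1$ is trivial. All the $E_t$ coincide over $\CC$, so the
notation $s^{(j)}$ makes sense for their sections.

A section $\sigma$ of $E_t(G/P)$ defines a line subbundle of $E_t(V)$. We say
that $\sigma$ has degree $d$ if this subbundle is isomorphic to $\cO(-d)$.
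For $g=(g_1,g_2,g_3)\in G^3$, let $\Sol(t,g)$ be the set of sections $\sigma$
of $E_t(G/P)$ of degree $d$ such that
\[
\sigma^{(j)}(p_j)\in g_jC_{w_j}\qquad(j=1,2,3).
\]

\begin{lemma}\label{lem:count}
Every neighborhood of $(0,1)$ in $\CC\times G^3$ contains a point $(t,g)$
with $\sharp\Sol(t,g)=GW$.
\end{lemma}

\begin{proof}
By (B), the adjoint bundle of a $G$-bundle is the sum of a trivial bundle and
of the $\cO(\langle\alpha,h\rangle)$, where $\alpha$ runs over all roots. So
$E_t$ is trivial if and only if $H^0(E_t(\fg)\otimes\cO(-1))=0$. This
condition is Zariski open in $t$ and holds at $t=1$. We may therefore choose
$t$ arbitrarily small with $E_t$ trivial.

In a trivialization of $E_t$, a section $\sigma$ is a map $f:\PP^1\to G/P$,
and $\sigma^{(j)}(p_j)=b_jf(p_j)$ with $b_j\in G$ independent of $\sigma$.
Choose $g$ close to $1$ such that $(b_j^{-1}g_j)_j$ lies in the dense open
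set of (A).
\end{proof}

\subsection{At most one curve}

\begin{prop}\label{prop:upper}
If $F(\tau)>d$, then $GW=0$. If $F(\tau)=d$ and $\tau_1$ is generic, then
$GW\leq1$.
\end{prop}

\begin{proof}
Let $S(t,g)$ be the vector space of sections $s$ of
$E_t(V)\otimes\cO(d\cdot\infty)$ such that
\begin{equation}\label{eq:growth}
\|z_j^{\tau_j}g_j^{-1}s^{(j)}\|=O(|z_j|^{r_j})\quad\text{at }p_j
\qquad(j=1,2,3).
\end{equation}
Let $\sigma\in\Sol(t,g)$. Its line subbundle, twisted by
$\cO(d\cdot\infty)$, is trivial, so it has a nowhere vanishing section $s$.
This section determines $\sigma$, and it lies in $S(t,g)$ by
Lemma~\ref{lem:local}(ii). Thus $\Sol(t,g)$ injects into $\PP(S(t,g))$.

In the trivialization over $\CC$, an element of $S(t,g)$ is an entire
function $s$ with $\phi_t(z)s(z)=O(|z|^d)$ at infinity. It is therefore a
polynomial, of degree bounded independently of $t$. Condition
\eqref{eq:growth} says that, for each weight $\mu$ of $V$, the
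$\mu$-component of $g_j^{-1}s^{(j)}$ has order at least
$r_j-\langle\mu,\tau_j\rangle$ at $p_j$. So $S(t,g)$ is cut out of a fixed
finite-dimensional space by finitely many linear equations, which depend
continuously on $(t,g)$. Hence
\[
\dim S(t,g)\leq\dim S(0,1)\qquad\text{for $(t,g)$ near $(0,1)$.}
\]
By Lemma~\ref{lem:count}, it remains to show that $S(0,1)=0$ in the first
case, and that $\dim S(0,1)\leq1$ in the second.

Let $s\in S(0,1)$, and consider the multivalued holomorphic map
\[
u=z_1^{-r_1}z_2^{-r_2}z_3^{-r_3}\,s
\]
on $\CC-\{p_1,p_2,p_3\}$. The function $\|u\|^2$ is single-valued and
subharmonic. It is bounded near the $p_j$ by \eqref{eq:norm} and
\eqref{eq:growth}, and it is $O(|z|^{2(d-F(\tau))})$ at infinity. In both
cases it is bounded. By Liouville's theorem for subharmonic functions, for
which the $p_j$ are removable singularities, it is constant.

If $F(\tau)>d$, the constant is zero, and so $s=0$.

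If $F(\tau)=d$, then $\|du/dz\|^2=\partial_z\partial_{\bar z}\|u\|^2=0$, so
each branch of $u$ is a constant vector. The monodromy of $s$ at $p_1$ gives
$k_1u=e^{2\pi\ii r_1}u$ for the distinguished branch there. When $\tau_1$ is
generic, distinct weights of $V$ give distinct eigenvalues of $\ee(\tau_1)$.
Hence $c_1^{-1}u$ lies in the weight space of weight $w_1\varpi$, which is a
line.
\end{proof}

\subsection{At least one curve}

Recall that \eqref{eq:dim} is assumed throughout this section.

\begin{prop}\label{prop:lower}
If $k$ is a Levi triple of type $(\beta;w_1,w_2,w_3;d)$, then $GW\geq1$. In
particular, $d\geq0$.
\end{prop}

\begin{proof}
Take $c_j=l_jw_j^{-1}$ as in \eqref{eq:type}. The $k_j$ fix the point $P/P$,
so the constant map $\sigma=P/P$ is a section of $E(G/P)$ over $\Sigma$. Each
$\sigma^{(j)}$ is the constant map $w_jP/P\in C_{w_j}$, so $\sigma$ extends
to $\PP^1$. Its line subbundle has the meromorphic section
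$s=z_1^{r_1}z_2^{r_2}z_3^{r_3}v_\varpi$. Since $s^{(j)}$ is an invertible
function times $w_jv_\varpi$, the divisor of $s$ is
$-(r_1+r_2+r_3)\cdot\infty=-d\cdot\infty$. Therefore $\sigma\in\Sol(0,1)$.

\medskip\noindent{\it Transversality.}
Let $\cT$ be the normal bundle of $\sigma$ in $E(G/P)$. It has rank
$\dim(G/P)$. Its degree is $d\,n_\beta$, because $P$ acts on the determinant
of $T_{P/P}(G/P)$ by $-n_\beta\varpi$. Over $\Sigma$, it is the flat unitary
bundle with fiber $\fu$. Near $p_j$, a section $x$ of $\cT$ is given by a
holomorphic map $x^{(j)}$ to $w_j\fu$, and
$\|x\|=\|\Ad(z_j^{\tau_j})x^{(j)}\|$. Consider
\[
\mathrm{ev}:H^0(\cT)\longrightarrow\bigoplus_{j=1}^3w_j\fu/\fc_{w_j},
\qquad x\longmapsto\bigl(x^{(j)}(p_j)\bigr)_j .
\]
If $\mathrm{ev}(x)=0$, then the subharmonic function $\|x\|^2$ on $\Sigma$
tends to $0$ at the three punctures, by Lemma~\ref{lem:local}(i). The maximum
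principle gives $x=0$. So $\mathrm{ev}$ is injective. By \eqref{eq:dim} and
Riemann--Roch, its target has dimension
\[
3\dim(G/P)-\sum_jl(w_j)=\dim(G/P)+d\,n_\beta=h^0(\cT)-h^1(\cT).
\]
It follows that $H^1(\cT)=0$ and that $\mathrm{ev}$ is bijective.

\medskip\noindent{\it Deformation.}
The spaces $E_t(G/P)$, for $t\in\CC$, form a complex manifold over
$\PP^1\times\CC$. The normal bundle $\nu$ of the curve $\sigma$ in this
manifold is an extension
\[
0\to\cT\to\nu\to\cO\to0 .
\]
Hence $H^1(\nu)=0$, and $0\to H^0(\cT)\to H^0(\nu)\to\CC\to0$ is exact. Let
$M$ be the family of curves given by (C). The function $t$ is constant on
each of these compact curves. After shrinking $M$, each of them is thus a
section $\sigma'$ of degree $d$ of some $E_t(G/P)$. Define
\[
\Psi:M\longrightarrow\CC\times(G/P)^3,\qquad
\sigma'\longmapsto\bigl(t,(\sigma'^{(j)}(p_j))_j\bigr).
\]
The exact sequence and the surjectivity of $\mathrm{ev}$ show that $\Psi$ is
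transverse at $\sigma$ to $\{0\}\times\prod_jC_{w_j}$. By the implicit
function theorem, $\Psi(M)$ meets $\{t\}\times\prod_jg_jC_{w_j}$ for all
$(t,g)$ near $(0,1)$. In other words $\Sol(t,g)$ is nonempty for all such
$(t,g)$, and Lemma~\ref{lem:count} gives $GW\geq1$.
\end{proof}

\section{Description of the polytope}

Let $\cQ$ be the closed convex subset of $\alc^3$ defined by the inequalities
listed in Theorem~\ref{th:main}. We have to prove that $\poly_K=\cQ$.

\subsection{Necessity of the inequalities}

Suppose that $GW(w_1,w_2,w_3;d)\neq0$. Then \eqref{eq:dim} holds, and
Proposition~\ref{prop:upper} shows that $\cI_\beta(w_1,w_2,w_3;d)$ is
satisfied on $\Pi(\cR^\circ)$. Since $\cR^\circ$ is dense in $\cR$, it is
satisfied on $\poly_K$. In particular $\poly_K\subset\cQ$.

\subsection{Sufficiency of the inequalities}

By Lemma~\ref{lem:critical}, $\poly_K$ has nonempty interior, and so has
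$\cQ$. The walls cut the interior of $\cQ$ into finitely many open convex
{\it chambers}, whose union is dense in $\cQ$.

A point of $\poly_K$ that lies in a chamber is the image of a triple in
$\cR^\circ$. This triple is not critical, by Lemma~\ref{lem:critical}. So
$\poly_K$ meets each chamber in a subset that is both open and closed. Each
chamber is therefore either contained in $\poly_K$ or disjoint from it, and
at least one is contained in it.

Assume that $\poly_K\neq\cQ$. Since $\poly_K$ is closed, chambers of both
kinds exist. Join two chambers of different kinds by a general segment. At
some point, which lies on exactly one wall $H$, the segment passes from one
kind to the other. Let $\Omega$ be a small open ball around this point,
contained in the interior of $\cQ$ and meeting no other wall. Then
$\poly_K\cap\Omega$ is one of the two halves of $\Omega$ bounded by $H$, with
$H\cap\Omega$ included.

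The first projection $H\to\ft$ is surjective, hence open. So we can choose
$\tau\in H\cap\Omega$ with $\tau_1$ generic, and then $k\in\cR^\circ$ with
$\Pi(k)=\tau$. As $\tau$ is not interior to $\poly_K$, the triple $k$ is
critical. By Lemma~\ref{lem:critical}, we may assume that it is a Levi
triple, of some type $(\beta;w_1,w_2,w_3;d)$. The wall $\{F=d\}$ contains
$\tau$, so it is $H$.

Let $w_0$ be the longest element of $W$. Conjugation by $w_0$ turns $k$ into
a Levi triple for the simple root $-w_0\beta$, whose fundamental weight is
$-w_0\varpi_\beta$. This replaces each $w_j\varpi$ by its opposite, and hence
$(F,d)$ by $(-F,-d)$. We may thus assume that
\[
\poly_K\cap\Omega=\{F\leq d\}\cap\Omega .
\]
Then $F\circ\Pi$ has a local maximum at $k$, and
Proposition~\ref{prop:graded} gives \eqref{eq:graded}. Summing over $\chi$
gives \eqref{eq:dim}. Propositions~\ref{prop:upper} and~\ref{prop:lower} now
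show that $d\geq0$ and $GW(w_1,w_2,w_3;d)=1$.

So $F\leq d$ is one of the inequalities defining $\cQ$. But it is an equality
at $\tau$, which is an interior point of $\cQ$. This contradiction proves
Theorem~\ref{th:main}. \qed

\end{document}
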